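\documentclass[leqno,a4paper,12pt]{report}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cor}{\mathbf{k}}
\newcommand{\Op}{\mathrm{Op}_M}
\newcommand{\Msa}{{M_{\mathrm{sa}}}}
\newcommand{\Msal}{{M_{\mathrm{sal}}}}
\newcommand{\RD}{\mathrm{D}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\rsect}{\mathrm{R}\Gamma}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\shl}{\mathscr{L}}
\newcommand{\sht}{\mathscr{T}}
\newcommand{\step}{\medskip\noindent}

\begin{document}
\title{Linear coverings by towers\\ and sheaves on the subanalytic site}
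\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\chapter*{Introduction}

The relatively compact subanalytic open subsets of a real analytic manifold $M$
carry two Grothendieck topologies. In the subanalytic topology $\Msa$ of
Kashiwara and Schapira~\cite{KS01}, every finite union $V=\bigcup_iV_i$ is a
covering. In the linear topology $\Msal$ of Guillermou and
Schapira~\cite{GS16}, one also asks for an estimate
$d(x,M\setminus V)\leq C\max_id(x,M\setminus V_i)$.
Write $\rho\colon\Msa\to\Msal$ for the resulting morphism of sites and $\cor$
for the ring of coefficients. The main theorem of~\cite{GS16} (Theorems~2.3.13
and~2.4.17 there, together with the criteria of \S\S~2.1--2.2) says the
following.
\begin{enumerate}[(1)]
\item The functor $\RR\rho_*\colon\RD(\cor_\Msa)\to\RD(\cor_\Msal)$ has a right
adjoint $\rho^!$, which sends $\RD^+$ to $\RD^+$.
\item If $U$ is weakly Lipschitz, then $\RR\rho_*\cor_U\simeq\cor_U$ and
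$\rsect(U;\rho^!F)\simeq\rsect(U;F)$.
\item If a presheaf $F$ has short exact Mayer--Vietoris sequences for the linear
coverings by two sets, then it is a sheaf on $\Msal$, and
$\rsect(U;\rho^!F)\simeq F(U)$ for all weakly Lipschitz $U$.
\end{enumerate}

The difficulty lies in~(2). In~\cite{GS16} it is deduced from a theorem of
Parusi\'nski~\cite[Th.~0.2]{Pa16}: every $V$ has a linear covering by sets
subanalytically homeomorphic to balls. Parusi\'nski's proof relies on the
subanalytic version of Mostowski's regular projection theorem, a tool from the
theory of Lipschitz stratifications. Later proofs work in any o-minimal
structure. Oudrane~\cite{Ou21} first establishes a weak regular projection
theorem, and an approach of Nguyen, described in the introduction
of~\cite{Ou21}, uses Valette's theorem on good directions. In all of them one
has to find projections in good position with respect to the boundary of $V$.

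\smallskip
In this paper we prove (1)--(3), including the covering theorem, without
choosing any projection and without studying the boundary of $V$. We work with
the function $d(\cdot,M\setminus V)$ in arbitrary coordinates, and we use that
it is Lipschitz and has a bounded number of intervals of monotonicity on the
lines parallel to an axis. The paper is organized as follows.

\smallskip
\textbf{Chapter~\ref{ch:cov}} contains the new argument. By an explicit formula
we write such a function $f$ as a finite sum of Lipschitz functions, each of
which lives, on any vertical line, in a single component of $\{f>0\}$
(Lemma~\ref{le:split}). An immediate induction on the dimension then gives
linear coverings by \emph{towers}, that is, by iterated fibrations in intervals
(Theorem~\ref{th:towers}).

\smallskip
In \textbf{Chapter~\ref{ch:shv}} we deduce (1)--(3), see
Theorems~\ref{th:adj} and~\ref{th:main}. Since the coordinates are arbitrary,
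we may take those which flatten a given Lipschitz boundary, and the separate
geometric construction of~\cite{GS16} for a half-space is no longer needed. We
also obtain the Mayer--Vietoris criterion without the regular coverings
of~\cite[\S~1.2]{GS16}. For~(1) and for the passage from Lipschitz to weakly
Lipschitz sets we follow the method of~\cite{GS16}, in a condensed form.

No result of~\cite{GS16}, \cite{Pa16} or~\cite{Ou21} is assumed. The classical
facts that we need from subanalytic geometry and homological algebra are
recalled where they are used.

\chapter{Coverings of subanalytic open sets}\label{ch:cov}

\section{Linear coverings}

\subsubsection*{Notations and conventions}
Throughout, $M$ is a real analytic manifold, countable at infinity, of dimension
$n\geq1$ (in dimension $0$ the two topologies coincide). We write $\Op$ for the
set of its relatively compact subanalytic open subsets. We embed $M$ as a closed
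analytic submanifold of a Euclidean space~\cite{Gr58} and use the induced
distance $d$. On $\R^n$ we use the Euclidean distance. For $V$ open, put
\[
\delta_V(x)=\min\{1,\,d(x,M\setminus V)\},
\]
where $d(x,\emptyset)=+\infty$. This function is $1$-Lipschitz, it is positive
exactly on $V$, and it is subanalytic if $V$ is. Clearly,
\begin{align}
&\delta_{V\cap W}=\min(\delta_V,\delta_W),\label{eq:min}\\
&h\leq L\,\delta_V\quad\text{if $h$ is $L$-Lipschitz, $h\leq L$ and
$\{h>0\}\subset V$.}\label{eq:lip}
\end{align}
We set $r^+=\max(r,0)$. The maximum of an empty family of functions is $0$.

\subsubsection*{The two sites}
\begin{definition}[{\cite{KS01,GS16}}]
Let $V\in\Op$. A finite family $\{V_i\}$ in $\Op$, with $V_i\subset V$, is a
\emph{linear covering} of $V$ if $\delta_V\leq C\max_i\delta_{V_i}$ for some
constant $C$.

The sites $\Msa$ and $\Msal$ both have $\Op$ as underlying category. A family of
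objects contained in $V$ covers $V$ in $\Msa$ if some finite subfamily has union
$V$, and in $\Msal$ if some finite subfamily is a linear covering of $V$.
\end{definition}

Since $\overline V$ is compact, neither our choice of $d$ nor the truncation at
$1$ changes the notion defined in~\cite{GS16}. Linear coverings can be composed,
and by~\eqref{eq:min} they can be intersected with any object of $\Op$. Thus
$\Msal$ is indeed a site.

By a \emph{chart} we mean a subanalytic bi-Lipschitz homeomorphism
$\psi\colon\Omega\to\Omega'$ from an open subset of $M$ to an open subset of
$\R^n$. The next lemma is the usual reduction to $\R^n$ (compare
\cite[\S~1.1]{GS16} and \cite[\S~1.1]{Pa16}).

\begin{lemma}\label{le:local}
Let $V\in\Op$.
\begin{enumerate}[{\rm(i)}]
\item If finitely many $B_k\in\Op$ cover $\overline V$, then $\{V\cap B_k\}$ is
a linear covering of $V$.
\item If $\psi\colon\Omega\to\Omega'$ is a chart and $\overline V\subset\Omega$,
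then $\psi^{-1}$ sends linear coverings of $\psi(V)$ to linear coverings of $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By compactness, $\max_k\delta_{B_k}\geq c$ on $\overline V$ for some
$0<c\leq1$. Hence
$\max_k\delta_{V\cap B_k}\geq\min(\delta_V,c)\geq c\,\delta_V$.

\step
(ii) For $W$ open in $V$ we have
$\delta_W=\min(\delta_\Omega,d(\cdot,\Omega\setminus W))$, and on $V$ the
function $\delta_\Omega$ lies between two positive constants. The same holds in
$\Omega'$. So on $V$ each of the functions $\delta_W$ and
$\delta_{\psi(W)}\circ\psi$ is bounded by a constant multiple of the other.
\end{proof}

\section{A splitting lemma}

\subsubsection*{Definable functions}
``Definable'' means globally subanalytic. The definable sets form an o-minimal
structure, and the bounded ones are the bounded subanalytic subsets of the
spaces $\R^n$ (see~\cite{DM96}). In particular the supremum of a definable
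family of functions, if finite, is definable.

We write the points of $\R^n$ as $x=(y,t)\in\R^{n-1}\times\R$, and we set
$\pi(x)=y$ and $e=(0,\dots,0,1)$. The fibers of $\pi$ are called vertical lines.
For a continuous definable $f\colon\R^n\to\R$ we shall use the following fact:
\begin{equation}\label{eq:mono}
\left\{\parbox{60ex}{there is an integer $N$ such that each vertical line can be
partitioned into $N$ intervals on each of which $f$ is weakly monotone.}\right.
\end{equation}
Indeed, consider the points near which $f$, restricted to the vertical line, is
neither constant nor strictly monotone. They form a definable set. By the
monotonicity theorem it meets each vertical line in a finite set, and by uniform
finiteness these finite sets have bounded cardinality (see~\cite[Ch.~3]{Dr98}).

We denote by $\shl_n$ the set of definable Lipschitz functions
$\R^n\to[0,+\infty[$ with compact support.

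\subsubsection*{Splitting along vertical lines}
The lemma below is reminiscent of the decomposition of a function of one
variable into unimodal summands, studied by Baryshnikov and Ghrist
(see~\cite{BG11,Go17}). Here the number of summands does not matter, but they
have to be Lipschitz in the parameter $y$. Numbering the components of $\{f>0\}$
on each line would not achieve this, because components appear and merge as $y$
moves. Instead we count the valleys of $f$ on both sides of a point, taking
their depth into account.

\begin{lemma}\label{le:split}
Every $f\in\shl_n$, $n\geq1$, is a finite sum of functions $h\in\shl_n$ such
that
\begin{equation}\label{eq:split}
h(y,s)>0,\quad h(y,t)>0,\quad s\leq z\leq t
\quad\Longrightarrow\quad f(y,z)>0.
\end{equation}
\end{lemma}
\begin{proof}
Set $a_0=b_0=f$ and define inductively
\begin{align*}
a_{i+1}(y,t)&=\sup_{s\leq z\leq t}
 \bigl[\min\bigl(a_i(y,s),a_i(y,t)\bigr)-f(y,z)\bigr]^+,\\
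b_{j+1}(y,t)&=\sup_{t\leq z\leq s}
 \bigl[\min\bigl(b_j(y,s),b_j(y,t)\bigr)-f(y,z)\bigr]^+,
\end{align*}
the suprema being taken over $s$ and $z$. These functions are definable, and
$0\leq a_{i+1}\leq a_i\leq f$, $0\leq b_{j+1}\leq b_j\leq f$. When working on a
fixed vertical line we omit $y$.

\step
(i) \emph{The $a_i$ and $b_j$ belong to $\shl_n$.} The function $a_{i+1}$ is the
supremum, over $0\leq v\leq u$, of the functions
\[
x\mapsto\bigl[\min\bigl(a_i(x-ue),a_i(x)\bigr)-f(x-ve)\bigr]^+.
\]
All of them admit the Lipschitz constant $\Lip(a_i)+\Lip(f)$, hence so does
$a_{i+1}$. The case of $b_{j+1}$ is symmetric.

\step
(ii) \emph{For $N$ as in~\eqref{eq:mono}, $a_N=b_N=0$.} Fix a vertical line and
let $I_1,\dots,I_N$ be the intervals of~\eqref{eq:mono}, in increasing order. We
show by induction on $i$ that $a_i=0$ on $I_1\cup\dots\cup I_i$. Assume this for
some $i<N$, and let $s\leq z\leq t$ with $t\in I_1\cup\dots\cup I_{i+1}$. If
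$s\notin I_{i+1}$, then $a_i(s)=0$. Otherwise $s,z,t$ all lie in $I_{i+1}$, and
\[
f(z)\geq\min(f(s),f(t))\geq\min(a_i(s),a_i(t)).
\]
In both cases the corresponding term of the supremum is zero, so
$a_{i+1}(t)=0$. The case of $b_N$ is symmetric.

\step
(iii) \emph{The summands.} For $0\leq i,j<N$ put
\[
h_{ij}=\bigl[\min(a_i,b_j)-\max(a_{i+1},b_{j+1})\bigr]^+\in\shl_n.
\]
At each point, $h_{ij}$ is the length of $[a_{i+1},a_i]\cap[b_{j+1},b_j]$.
By~(ii) the intervals $[a_{i+1},a_i]$ subdivide $[0,f]$, and so do the intervals
$[b_{j+1},b_j]$. Therefore $f=\sum_{i,j}h_{ij}$.

\step
(iv) \emph{Each $h_{ij}$ satisfies~\eqref{eq:split}.} Suppose that
$s\leq z\leq t$, that $h_{ij}(s)$ and $h_{ij}(t)$ are positive, and that
$f(z)=0$. Setting $m=\min(a_i,b_j)$, we get
\begin{align*}
m(t)&>a_{i+1}(t)\geq\min(a_i(s),a_i(t))\geq\min(m(s),m(t)),\\
m(s)&>b_{j+1}(s)\geq\min(b_j(s),b_j(t))\geq\min(m(s),m(t)).
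\end{align*}
But two numbers cannot both exceed their minimum.
\end{proof}

\begin{example}
Disregarding the condition on the support, take $f(y,t)=\sqrt{y^2+t^2}$ on
$\R^2$, so that $N=2$. Then $h_{00}=|y|$ and $h_{11}=0$, while $h_{10}$ and
$h_{01}$ are equal to $f-|y|$ on $\{t>0\}$ and on $\{t<0\}$ respectively, and to
$0$ elsewhere. One recognizes the covering of $\R^2\setminus\{0\}$ by four
half-planes.
\end{example}

\section{Coverings by towers}

\begin{definition}
The only \emph{tower} in $\R^0$ is $\R^0$ itself. For $n\geq1$, a tower in
$\R^n$ is a bounded definable open set $W$ such that $\pi(W)$ is a tower and the
fibers of $W\to\pi(W)$ are intervals.
\end{definition}

The endpoints of these intervals need not vary continuously, so a tower need not
be a cell. This does not affect its topology.

\begin{lemma}\label{le:cube}
Let $W\subset\R^n$ be a tower, $n\geq1$. There are a non-empty bounded open
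interval $I$ and a definable homeomorphism
$W\to I\times\mathopen]0,1\mathclose[^{n-1}$ which preserves the coordinate
$x_1$.
\end{lemma}
\begin{proof}
This is clear for $n=1$. By induction it suffices to find, for $n\geq2$, a
definable homeomorphism $W\to\pi(W)\times\mathopen]0,1\mathclose[$ over
$\pi(W)$. Let $R$ be the diameter of $W$ and consider the continuous definable
functions
\[
p(x)=\max_{0\leq u\leq R}u\,\delta_W(x-ue),\qquad
q(x)=\max_{0\leq u\leq R}u\,\delta_W(x+ue).
\]
Let $]\alpha,\beta[$ be the fiber of $W$ over $y$. For $t\in[\alpha,\beta]$ we
have $p(y,t)=\max_{\alpha\leq s\leq t}(t-s)\,\delta_W(y,s)$, which vanishes at
$\alpha$ and is strictly increasing in $t$. Similarly $q(y,t)$ is strictly
decreasing and vanishes at $\beta$. Hence $(\pi,\,p/(p+q))$ is a continuous
bijection from $W$ to $\pi(W)\times\mathopen]0,1\mathclose[$. It is a
homeomorphism by invariance of domain.
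\end{proof}

As in~\cite{Pa16}, we now argue by projection and induction on the dimension.
The statement to which the induction applies concerns functions rather than open
sets.

\begin{theorem}\label{th:towers}
For any $f\in\shl_n$ there are finitely many towers $W_k\subset\{f>0\}$ and a
constant $C$ such that $f\leq C\max_k\delta_{W_k}$. In particular, every bounded
subanalytic open set $V\subset\R^n$ has a linear covering by towers.
\end{theorem}
\begin{proof}
The case $n=0$ is trivial. Let $n\geq1$ and let $h$ be one of the summands of
$f$ given by Lemma~\ref{le:split}. It is enough to bound $h$ in the required
way, with towers contained in $\{f>0\}$. Put
\[
H=\bigl(\{h>0\}+\R_{\geq0}\,e\bigr)\cap\bigl(\{h>0\}-\R_{\geq0}\,e\bigr),
\qquad g(y)=\sup_t h(y,t).
\]
The set $H$ is open, bounded and definable. On each vertical line it is the
convex hull of $\{h>0\}$. Thus $\pi(H)=\{g>0\}$, and $H\subset\{f>0\}$
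by~\eqref{eq:split}.

Since $g\in\shl_{n-1}$, the induction hypothesis gives towers
$W'_k\subset\pi(H)$ with $g\leq C\max_k\delta_{W'_k}$. The sets
$W_k=H\cap\pi^{-1}(W'_k)$ are towers contained in $\{f>0\}$. Increasing $C$, we
also have $h\leq C\delta_H$ by~\eqref{eq:lip}. As $h\leq g\circ\pi$, we obtain
\[
h\leq C\max_k\,\min(\delta_H,\ \delta_{W'_k}\circ\pi)=C\max_k\delta_{W_k}.
\]
For the last assertion, take $f=\delta_V$.
\end{proof}

\begin{corollary}\label{cor:atlas}
Fix a family of charts whose domains cover $M$. Every $V\in\Op$ has a linear
covering by sets $\psi^{-1}(W)$, where $\psi$ belongs to this family and $W$ is
a tower contained in the image of $\psi$.
\end{corollary}
\begin{proof}
Cover $\overline V$ by finitely many $B_k\in\Op$, with $\overline{B_k}$
contained in the domain of a chart $\psi_k$ of the family. Apply
Theorem~\ref{th:towers} to each $\psi_k(V\cap B_k)$ and conclude by
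Lemma~\ref{le:local}.
\end{proof}

\begin{remark}
Corollary~\ref{cor:atlas} and Lemma~\ref{le:cube} give
\cite[Th.~0.2]{Pa16}. The proofs of Lemmas~\ref{le:split} and~\ref{le:cube} and
of Theorem~\ref{th:towers} are valid in any o-minimal expansion of the real
field, so they also give \cite[Th.~3.1]{Ou21}. We do not recover the finer
statement of~\cite{Pa16} on L-regular cells, which is not needed for (1)--(3).
\end{remark}

\chapter{Sheaves on the two sites}\label{ch:shv}

\section{Sheaves}

\subsubsection*{Notations}
As in~\cite{GS16}, the ring $\cor$ is commutative, unital, Noetherian and of
finite global dimension. Sheaves are sheaves of $\cor$-modules, and
$\RD(\cor_\sht)$ is their derived category on a site $\sht$. Consider the
morphisms of sites
\[
M\xrightarrow{\ \sigma\ }\Msa\xrightarrow{\ \rho\ }\Msal.
\]
The functor $\rho_*$ does not change the underlying presheaf and has an exact
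left adjoint. Hence
\begin{equation}\label{eq:leray}
\rsect(V;\RR\rho_*G)\simeq\rsect(V;G)\quad
\text{for $V\in\Op$ and $G\in\RD^+(\cor_\Msa)$,}
\end{equation}
and, for a sheaf $G$ on $\Msa$,
\begin{equation}\label{eq:Rj}
\text{$R^j\rho_*G$ is the sheaf on $\Msal$ associated with $V\mapsto H^j(V;G)$.}
\end{equation}
The analogous statements hold for $\sigma$.

Let $U\in\Op$. We write $\cor_U$ for the constant sheaf on $U$ extended by zero
to the topological space $M$. For $\sht=\Msa$ or $\Msal$, we write
$\cor_{U\sht}$ for the sheaf associated with the presheaf $P_U$ given by
$P_U(V)=\cor$ if $V\subset U$ and $P_U(V)=0$ otherwise. It represents the
functor $\Gamma(U;\cdot)$.

\begin{lemma}\label{le:kU}
One has $\cor_{U\Msa}\simeq\sigma_*\cor_U$ and
$\cor_{U\Msal}\simeq\rho_*\sigma_*\cor_U$.
\end{lemma}
\begin{proof}
The natural map $P_U(V)\to\Gamma(V;\cor_U)$ is bijective when $V$ is connected
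and non-empty. By Corollary~\ref{cor:atlas} and Lemma~\ref{le:cube}, every object
has a covering by such sets, in both topologies.
\end{proof}

\subsubsection*{Cohomology on $\Msa$}
The next lemma does not involve the linear topology and is well known (see
\cite{KS01,Pr08} and \cite[\S~2.3]{GS16}). We recall the argument.

\begin{lemma}\label{le:sa}
Let $V\in\Op$.
\begin{enumerate}[{\rm(i)}]
\item The functor $\sigma_*$ is exact on $\R$-constructible sheaves, and for
such a sheaf $G$ one has $H^j(V;\sigma_*G)\simeq H^j(V;G)$ for all $j$.
\item On sheaves on $\Msa$, the functor $H^j(V;\cdot)$ commutes with small
direct sums, and it vanishes for $j>n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) There is a locally finite subanalytic triangulation of $M$ such that $V$ is
a union of open simplices and $G$ is constant on each open simplex
\cite[Prop.~8.2.5]{KS90}. Then $V$ is the finite union of the open stars of its
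simplices, and $G$ has no higher cohomology on an open star
\cite[Prop.~8.1.4]{KS90}. As $V$ is arbitrary, $R^j\sigma_*G=0$ for $j>0$. Both
assertions follow.

\step
(ii) The category $\Op$ is stable under intersections of two objects, and every
covering has a finite subcovering. On such a site, $H^j(V;\cdot)$ commutes with
filtrant inductive limits \cite[Tag~0739]{St}, hence with direct sums.

Any sheaf $F$ on $\Msa$ is the cokernel of a morphism between direct sums of
sheaves $\cor_{W\Msa}$, $W\in\Op$. Since $\Gamma(W;\cdot)$ commutes with direct
sums, $F$ is a filtrant inductive limit of cokernels of morphisms between finite
subsums. By Lemma~\ref{le:kU} and~(i), these cokernels have the form $\sigma_*G$
with $G$ $\R$-constructible. It remains to apply~(i), since a manifold of
dimension $n$ has no sheaf cohomology in degrees $>n$.
\end{proof}

\section{Mayer--Vietoris presheaves}

\begin{definition}
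A presheaf $F$ on $\Op$ is \emph{Mayer--Vietoris} if $F(\emptyset)=0$ and the
sequence
\[
0\to F(A\cup B)\to F(A)\oplus F(B)\to F(A\cap B)\to0
\]
is exact whenever $\{A,B\}$ is a linear covering of $A\cup B$. A sheaf $F$ on
$\Msal$ is \emph{$\Gamma$-acyclic} if $H^j(V;F)=0$ for all $j>0$ and $V\in\Op$.
\end{definition}

The following criterion is proved in~\cite{GS16}, and is akin to the theorem of
Brown and Gersten~\cite{BG73} for Noetherian spaces. We observe that only the
uniqueness of gluing has to be checked.

\begin{proposition}\label{pro:MV}
A Mayer--Vietoris presheaf $F$ is a $\Gamma$-acyclic sheaf on $\Msal$.
\end{proposition}
\begin{proof}
(i) We first show that $F$ is separated. Let $s\in F(V)$ vanish on each member
of a linear covering $\{V_1,\dots,V_m\}$ of $V$, with constant $C\geq1$. We
prove $s=0$ by induction on $m$. If $m=0$, then $V=\emptyset$. Otherwise put
\[
\eta=\max_{i<m}\delta_{V_i},\qquad\varphi=2C\eta-\delta_V,\qquad
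A=\{\varphi>0\}.
\]
Then $A\in\Op$ and $A\subset V$. On $A$ we have
$\delta_A\leq\delta_V<2C\eta$. By~\eqref{eq:min}, $\{A\cap V_i\}_{i<m}$ is
therefore a linear covering of $A$, and $s|_A=0$.

At each point, either $\delta_V\leq C\delta_{V_m}$ or $\delta_V\leq C\eta$. In
the second case $\delta_V\leq\varphi\leq(2C+1)\delta_A$ by~\eqref{eq:lip}. So
$\{A,V_m\}$ is a linear covering of $V$, and $s=0$.

\step
(ii) By~(i), $F$ embeds in its associated sheaf, hence in an injective sheaf
$I^0$ on $\Msal$. The sheaf $I^0$ is Mayer--Vietoris, because its restriction
maps are onto: indeed $\cor_{W\Msal}\to\cor_{V\Msal}$ is a monomorphism for
$W\subset V$. By the nine lemma, the quotient \emph{presheaf} $I^0/F$ is
Mayer--Vietoris as well. So it embeds in an injective sheaf $I^1$, and so on. We
obtain an exact sequence of presheaves
\[
0\to F\to I^0\to I^1\to\cdots
\]
in which the $I^j$ are injective sheaves. Thus $F=\ker(I^0\to I^1)$ is a sheaf,
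and it has an injective resolution which remains exact after taking sections on
any $V\in\Op$.
\end{proof}

\section{The functor $\rho^!$}

We follow~\cite[\S~2.3]{GS16} in deducing the existence of $\rho^!$ from Brown
representability. Two general facts on Grothendieck categories $\mathscr C$ and
$\mathscr C'$ are needed.
\begin{enumerate}[(a)]
\item Let $\Phi\colon\mathscr C\to\mathscr C'$ be left exact, with $R^j\Phi=0$
for $j>n$. Then any complex, bounded or not, is quasi-isomorphic to a complex of
$\Phi$-acyclic objects. On the latter, $\RR\Phi$ is computed by applying $\Phi$
termwise. Moreover $\RR\Phi$ sends $\RD^{\leq a}$ to $\RD^{\leq a+n}$. See
\cite[Tag~07K7]{St}.
\item A triangulated functor $\RD(\mathscr C)\to\RD(\mathscr C')$ which commutes
with small direct sums has a right adjoint. See \cite[Th.~14.3.1]{KS06}.
\end{enumerate}

\begin{theorem}[Guillermou--Schapira]\label{th:adj}
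The functor $\RR\rho_*\colon\RD(\cor_\Msa)\to\RD(\cor_\Msal)$ has a right
adjoint $\rho^!$, and $\rho^!$ sends $\RD^+(\cor_\Msal)$ to $\RD^+(\cor_\Msa)$.
\end{theorem}
\begin{proof}
By~\eqref{eq:Rj} and Lemma~\ref{le:sa}~(ii), the functors $R^j\rho_*$ commute
with direct sums and vanish for $j>n$. In particular, direct sums of
$\rho_*$-acyclic sheaves are $\rho_*$-acyclic. By~(a), $\RR\rho_*$ commutes with
direct sums, and (b) gives $\rho^!$.

Let $F\in\RD^{\geq a}(\cor_\Msal)$ and $G=\tau^{<a-n}\rho^!F$. Then
$\RR\rho_*G\in\RD^{<a}$, so $\Hom(G,\rho^!F)\simeq\Hom(\RR\rho_*G,F)=0$. The
canonical morphism $G\to\rho^!F$ is thus zero, which means that
$\rho^!F\in\RD^{\geq a-n}$.
\end{proof}

\section{Lipschitz open sets}

\begin{definition}[{\cite[\S~2.4]{GS16}}]
Let $U\in\Op$.
\begin{enumerate}[(i)]
\item $U$ is \emph{Lipschitz} if each point of $\partial U$ lies in the domain
of a chart $\psi\colon\Omega\to\Omega'$ such that
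\begin{equation}\label{eq:chart}
\psi(\Omega\cap U)=\Omega'\cap\{x_1>0\}.
\end{equation}
\item $U$ is \emph{weakly Lipschitz} if each point of $M$ has a neighborhood
$B\in\Op$ such that $U\cap B=U_1\cup\dots\cup U_m$, where $U_i\in\Op$ and every
intersection $U_J=\bigcap_{i\in J}U_i$, $J\neq\emptyset$, is a disjoint union of
Lipschitz open sets.
\end{enumerate}
\end{definition}

\begin{theorem}[Guillermou--Schapira]\label{th:main}
Let $U\in\Op$ be weakly Lipschitz.
\begin{enumerate}[{\rm(i)}]
\item One has $\RR\rho_*\cor_{U\Msa}\simeq\rho_*\cor_{U\Msa}\simeq\cor_{U\Msal}$.
\item One has $\rsect(U;\rho^!F)\simeq\rsect(U;F)$, naturally in
$F\in\RD^+(\cor_\Msal)$.
\item If $F$ is a $\Gamma$-acyclic sheaf on $\Msal$, in particular if $F$ is a
Mayer--Vietoris presheaf, then $\rsect(U;\rho^!F)$ is isomorphic to $F(U)$
placed in degree $0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Call $A\in\Op$ \emph{good} if $R^j\rho_*\cor_{A\Msa}=0$ for all $j>0$.
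By~\eqref{eq:Rj} and Lemmas~\ref{le:kU} and~\ref{le:sa}~(i), this means that for
$V\in\Op$ and $j>0$, each class in the ordinary cohomology group $H^j(V;\cor_A)$
vanishes on the members of some linear covering of $V$. In view of
Lemma~\ref{le:kU}, assertion~(i) says that $U$ is good.

\step
(i)--(a) Suppose that $U$ is Lipschitz. The domains of the charts
satisfying~\eqref{eq:chart} cover $M$: near a point outside $\partial U$, take a
small analytic chart and translate its image into $\{x_1>0\}$ or $\{x_1<0\}$. By
Corollary~\ref{cor:atlas} and Lemma~\ref{le:cube}, any $V\in\Op$ has a linear
covering by sets $W$ such that the pair $(W,W\setminus U)$ is homeomorphic to
\[
(Q,\ Q\cap\{x_1\leq0\}),\qquad Q=I\times\mathopen]0,1\mathclose[^{n-1},
\]
for some open interval $I$. Both of these sets are convex. So the constant sheaf
has no higher cohomology on $W$ or on $W\setminus U$, and
$H^0(W;\cor)\to H^0(W\setminus U;\cor)$ is onto. The exact sequence
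$0\to\cor_U\to\cor_M\to\cor_{M\setminus U}\to0$ gives $H^j(W;\cor_U)=0$ for
$j>0$. Hence $U$ is good.

\step
(i)--(b) For $A,A'\in\Op$, the exact sequence
\[
0\to\cor_{A\cap A'}\to\cor_A\oplus\cor_{A'}\to\cor_{A\cup A'}\to0
\]
stays exact on $\Msa$ by Lemma~\ref{le:sa}~(i). So $A\cup A'$ is good as soon as
$A$, $A'$ and $A\cap A'$ are. It follows by induction on $m$, taking
$A=U_1\cup\dots\cup U_{m-1}$ and $A'=U_m$, that a union $U_1\cup\dots\cup U_m$
is good if all the $U_J$ are. In particular, finite disjoint unions of good sets
are good.

\step
(i)--(c) Suppose that $U$ is weakly Lipschitz, and let $B$ and the $U_i$ be as
in the definition. Each $U_J$ has finitely many components, so it is a finite
disjoint union of Lipschitz sets. By (i)--(a) and (i)--(b), $U\cap B$ is good.

Now let $\xi\in H^j(V;\cor_U)$ with $j>0$, and cover $\overline V$ by finitely
many such sets $B$. Since $\cor_U$ and $\cor_{U\cap B}$ agree on $B$, the class
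$\xi$ vanishes on a linear covering of each $V\cap B$. By
Lemma~\ref{le:local}~(i), these coverings together form a linear covering of
$V$. Hence $U$ is good.

\step
(ii) By~\eqref{eq:leray}, the counit of the adjunction defines a morphism
\[
\rsect(U;\rho^!F)\simeq\rsect(U;\RR\rho_*\rho^!F)\to\rsect(U;F).
\]
On the $j$-th cohomology it is the composition
\[
\Hom(\cor_{U\Msa},\rho^!F[j])\to\Hom(\RR\rho_*\cor_{U\Msa},F[j])
\to\Hom(\cor_{U\Msal},F[j]).
\]
The first arrow is bijective by adjunction, and the second by~(i).

\step
(iii) This follows from~(ii) and Proposition~\ref{pro:MV}.
\end{proof}

\end{document}
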